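\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Aut}{\operatorname{Aut}}

\title[Eventually $2$-periodic curves: a short proof]{A short proof of the irreducibility of eventually $2$-periodic curves of cubic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mathscr S_{k,2}$ be the curve of conjugacy classes of cubic polynomials whose marked critical point is strictly $(k,2)$-preperiodic. Patra proved that $\mathscr S_{k,2}$ is irreducible for every $k\geq 0$. We give a short, self-contained proof. Once the critical point is placed at $0$ and its image at $1$, the curve has an explicit equation which is an ordinary Eisenstein polynomial, with constant term linear in the remaining parameter. These two properties force irreducibility over $\C$. We also show that the splitting-merging phenomenon noticed by Patra occurs only for $k=1$, and that the proof extends to all odd prime power degrees.
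\end{abstract}

\maketitle

\section{Introduction}

The study of the parameter space of cubic polynomials goes back to Branner and Hubbard \cite{BH}. Milnor \cite{Mil} proposed to explore it along the curves on which one critical point has a finite orbit, and asked whether the periodic ones are irreducible. This article is about the curves on which that orbit ends in a cycle of length two.

Write $f^j$ for the $j$-th iterate of a polynomial $f$. A point $x$ is \emph{strictly $(k,n)$-preperiodic} if $f^k(x)$ is the first periodic point in its orbit and has exact period $n$. A cubic polynomial with a marked critical point is affine conjugate to some
\begin{equation}\label{eq:f}
 f(z)=z^3-3a^2z+2a^3+b=(z-a)^2(z+2a)+b,
\end{equation}
with $a$ as the marked point, and $(a,b)$ is determined up to sign. The moduli space of such marked polynomials is therefore the affine surface $\mathcal M_3=\C^2/\{\pm1\}$. Let $\mathscr S_{k,n}\subset\mathcal M_3$ be the locus where $a$ is strictly $(k,n)$-preperiodic. The following extension of Milnor's question is stated in \cite{BEK}.

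\begin{conjecture}\label{conj}
All the curves $\mathscr S_{k,n}$, with $k\geq0$ and $n\geq1$, are irreducible.
\end{conjecture}

The case $n=1$ is due to Buff, Epstein and Koch \cite{BEK}, and the case $k=0$ to Arfeux and Kiwi \cite{AK}. The case $n=2$ is the main theorem of Patra \cite{Pat}, and our purpose is to prove it more simply.

\begin{theorem}[Patra]\label{main}
The curve $\mathscr S_{k,2}$ is irreducible for every $k\geq0$.
\end{theorem}

The proof in \cite{Pat}, the only earlier one we know, takes place in the $(a,b)$-plane. An equation $h_{k,2}$ is obtained by removing from $f^{k+2}(a)-f^k(a)$ all factors of lower preperiod or period, which are controlled by divisibility lemmas and a weak form of Thurston rigidity. A resultant version of Eisenstein's criterion then gives irreducibility over $\Q$. Since $h_{k,2}$ might split over $\Q(i)$, it remains to show that the two possible factors are absolutely irreducible and merge in $\mathcal M_3$. This uses smooth $\Q(i)$-points and a parity argument, which in turn uses the irreducibility of the period one equations.

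We work instead with the family $g(w)=sw^3+3vw^2+1$, whose parameters are coordinates on an open subset of $\mathcal M_3$ itself. There is then no double cover, and nothing to merge. Moreover $c=g^2(0)$ is linear in the parameters, so it can be taken as a variable. We write down an equation $\Phi_k(c,v)$ directly and check that, for $k\geq2$,
\[
 \Phi_k\equiv c^{N}\pmod 3,\qquad \Phi_k|_{c=0}=3+3v\ \text{ or }\ -6v.
\]
The classical Eisenstein criterion shows that the complex factors of $\Phi_k$ are conjugate to one another. As $\Phi_k|_{c=0}$ has degree one, there is only one factor. No result from the papers cited above is used.

Several of the ideas are borrowed. The use of Eisenstein's criterion at the prime dividing the degree comes from the work of Goksel \cite{Gok} and of Buff, Epstein and Koch \cite{BEK} on unicritical polynomials, and Patra applied it to the present curves. The passage from $\Q$ to $\C$ in Lemma \ref{criterion} is a variant of \cite[Lemma 5]{BEK}. Our polynomial $L_k$ is the polynomial $l_k$ of \cite[Section 6]{Pat} in other coordinates; it is derived there after the main theorem has been proved. The normalization $0\mapsto1$ of a critical orbit is standard. Its unicritical case is used in \cite[Section 3]{BEK}, and we recall the cubic case from Milnor's treatment of low periods in \cite{Mil}. Our contribution is to show that this normalization, with $c$ as the Eisenstein variable, removes the rest of the machinery.

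The method gives two further results, which we have not seen elsewhere. The first decides when the splitting allowed for in \cite{Pat} really happens.

\begin{proposition}\label{nosplit}
The polynomial $h_{k,2}$ is reducible over $\C$ only for $k=1$.
\end{proposition}

The second concerns the analogue of Conjecture \ref{conj} in higher degree, whose period one case was proved for odd prime degrees in \cite{Pat2}.

\begin{theorem}\label{higher}
Let $d$ be a power of an odd prime and let $k\geq0$. In the moduli space of degree $d$ polynomials with a marked critical point, the locus where that point is strictly $(k,2)$-preperiodic is irreducible.
\end{theorem}

Sections \ref{prelim} and \ref{notations} set up coordinates and notation, Section \ref{tools} contains two short lemmas, and Section \ref{proof} proves Theorem \ref{main}. Sections \ref{explicit} and \ref{degrees} prove Proposition \ref{nosplit} and Theorem \ref{higher}, and are not needed for Theorem \ref{main}.

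\section{Preliminaries}\label{prelim}

A strictly $(k,2)$-preperiodic point is not fixed, so $\mathscr S_{k,2}$ lies in the open subset of $\mathcal M_3$ where $t:=b-a$ is non-zero. Put $s=t^2$ and $v=at$. By \eqref{eq:f},
\begin{equation}\label{eq:g}
 f(a+tw)=a+t\,g(w),\qquad\text{where}\quad g(w)=sw^3+3vw^2+1.
\end{equation}
Thus $f$ is conjugate to $g$, and $a$ corresponds to the critical point $0$. The coordinate ring of $\mathcal M_3$ is $\C[a^2,at,t^2]$. Since $a^2=v^2/s$, inverting $s$ turns it into $\C[s,s^{-1},v]$. Hence $(s,v)$ is an isomorphism from our open subset onto $\C^*\times\C$, and it identifies $\mathscr S_{k,2}$ with
\[
 X_k=\{(s,v)\in\C^*\times\C : 0\text{ is strictly $(k,2)$-preperiodic under }g\}.
\]

\section{Notations}\label{notations}

We regard $s$ and $v$ as indeterminates and use the following polynomials with integer coefficients.
\begin{itemize}
\item $p_j=g^j(0)$ for $j\geq0$, so that $p_0=0$ and $p_1=1$.
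\item $c=p_2=s+3v+1$.
\item $Q(x,y)=\dfrac{g(x)-g(y)}{x-y}=s(x^2+xy+y^2)+3v(x+y)$.
\item $L_k=1+(p_k-p_{k-1})\bigl(s(p_{k-1}+p_k+p_{k+1})+3v\bigr)$ for $k\geq1$.
\end{itemize}
Unless another variable is named, \emph{monic} and $\deg$ refer to $s$. Note that $\Z[v][s]=\Z[v][c]$, and that using $c$ in place of $s$ changes neither notion.

\section{Basic lemmas and tools}\label{tools}

\subsection{A factorization}

\begin{lemma}\label{factor}
For $k\geq1$ we have $Q(p_{k-1},p_{k+1})=Q(p_{k-1},p_k)\,L_k$, and hence
\begin{equation}\label{eq:factor}
 p_{k+2}-p_k=(p_{k+1}-p_{k-1})\,Q(p_{k-1},p_k)\,L_k.
\end{equation}
\end{lemma}

\begin{proof}
Let $(x,y,z)=(p_{k-1},p_k,p_{k+1})$. Then $z-y=g(y)-g(x)=(y-x)Q(x,y)$, so
\[
 Q(x,z)-Q(x,y)=(z-y)\bigl(s(x+y+z)+3v\bigr)=Q(x,y)(L_k-1).
\]
This is the first identity. Multiplying it by $z-x$ gives the second.
\end{proof}

\subsection{Eisenstein's criterion over $\C$}

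For Theorem \ref{main} we need the next lemma only with $q=3$ and a single variable $v$.

\begin{lemma}\label{criterion}
Let $q$ be a prime and $v$ a finite list of variables. Let $F\in\Z[v][c]$ be monic of degree $N\geq1$ in $c$, with $F\equiv c^N\pmod q$. Suppose that $F|_{c=0}\in\Z[v]$ has total degree one and is not divisible by $q^2$. Then $F$ is irreducible in $\C[v,c]$.
\end{lemma}

\begin{proof}
By Eisenstein's criterion for the prime element $q$ of $\Z[v]$, the polynomial $F$ is irreducible in $\Q[v,c]$. Write $F=F_1\cdots F_r$ with each $F_i\in\C[v,c]$ irreducible and monic in $c$. The group $\Aut(\C)$ of field automorphisms permutes these factors, and its fixed field is $\Q$. The product over one orbit is thus a factor of $F$ in $\Q[v,c]$, so it equals $F$. Therefore the $F_i$ are all conjugate, and the polynomials $F_i|_{c=0}$ all have the same total degree $\delta$. Their product has degree $r\delta=1$, so $r=1$.
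\end{proof}

\section{Irreducibility of $\mathscr S_{k,2}$ curves}\label{proof}

We first reduce $L_k$ modulo $c$, and then modulo $3$. Direct substitution gives $L_1=c(s+1)$.

\begin{lemma}\label{modc}
Let $k\geq2$. If $k$ is even, then $L_k\equiv3+3v\pmod c$. If $k$ is odd, then $L_k\equiv-6vc\pmod{c^2}$.
\end{lemma}

\begin{proof}
We have $g(1)=c$ and $g(c)\equiv1\pmod{c^2}$. So, modulo $c^2$, the sequence $p_1,p_2,p_3,p_4,\dots$ is $1,c,1,c,\dots$. Now use $s+3v=c-1$. For even $k$,
\[
 L_k\equiv1-(2s+3v)\equiv3+3v\pmod c.
\]
For odd $k$,
\[
 L_k\equiv1+(1-c)(c-1+2sc)\equiv2c(1+s)\equiv-6vc\pmod{c^2}.\qedhere
\]
\end{proof}

We can therefore define $\Phi_k\in\Z[s,v]$ by
\[
 \Phi_0=c,\qquad \Phi_k=L_k\quad(k\geq2\text{ even}),\qquad \Phi_k=L_k/c\quad(k\text{ odd}).
\]

\begin{lemma}\label{mod3}
For $k\geq2$, the polynomial $\Phi_k$ is monic of degree $N>\deg p_{k+1}$, and $\Phi_k\equiv c^N\pmod3$.
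\end{lemma}

\begin{proof}
By induction, $p_j$ is monic for $j\geq1$, and $\deg p_{j+1}=3\deg p_j+1$. So $L_k$ is monic of degree $\deg p_k+\deg p_{k+1}+1$. As $\deg p_k\geq1=\deg c$, the first claim follows.

Modulo $3$ we have $g(x)-g(y)\equiv s(x-y)^3$. Applying this $k$ times gives
\[
 p_{k+2}-p_k=g^k(c)-g^k(0)\equiv s^mc^{3^k}\pmod3
\]
for some $m$. By \eqref{eq:factor}, $\Phi_k$ divides $s^mc^{3^k}$ in $\F_3[s,v]$. It is prime to $s$ there, because $L_k\equiv1$ modulo $(3,s)$. Being monic, it is a power of $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every $\Phi_k$ is irreducible over $\C$. Indeed, $\Phi_0=c$ and $\Phi_1=s+1$ are linear, and for $k\geq2$ Lemmas \ref{modc} and \ref{mod3} supply the hypotheses of Lemma \ref{criterion}. It remains to see that $X_k$ is a non-empty Zariski open subset of the curve $\Phi_k=0$. This is clear for $X_0=\{c=0,\ s\neq0\}$, so let $k\geq1$.

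The set $X_k$ is defined by the conditions
\[
 p_{k+2}=p_k,\qquad D_k:=s\,(p_{k+1}-p_k)(p_{k+1}-p_{k-1})\neq0,
\]
where the last two factors express that $p_k$ is not fixed and that $p_{k-1}$ is not periodic. Now $Q(p_{k-1},p_k)$ divides $p_{k+1}-p_k$, and $c$ divides $p_{k+1}-p_{k-1}=g^{k-1}(c)-g^{k-1}(0)$. So neither vanishes where $D_k\neq0$, and \eqref{eq:factor} gives
\[
 X_k=\{\Phi_k=0,\ D_k\neq0\}.
\]
Finally, $\Phi_k$ divides none of the three factors of $D_k$. For $k=1$ they are $s$, $c-1$ and $c$. For $k\geq2$ they are non-zero of degree at most $\deg p_{k+1}<\deg\Phi_k$. Hence $X_k$ is non-empty, and the theorem follows.
\end{proof}

\section{Explicit form and irreducibility of $h_{k,2}$}\label{explicit}

By \eqref{eq:g} we have $f^j(a)=a+tp_j$. In the coordinates $(a,b)$, therefore, $c=(b-a)(b+2a)+1$ and
\[
 L_k=1+\bigl(f^k(a)-f^{k-1}(a)\bigr)\bigl(f^{k-1}(a)+f^k(a)+f^{k+1}(a)\bigr).
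\]
View $\Phi_k$ as a polynomial in $(s,v)$. The formulas of \cite[Section 6]{Pat} then say that $h_{k,2}=\Phi_k(t^2,at)$, and the reader may take this as the definition of $h_{k,2}$.

\begin{proof}[Proof of Proposition \ref{nosplit}]
For $k=1$ we get $t^2+1$, which is reducible. Let $k\neq1$. Since $\Phi_k(0,0)=1$, the polynomial $h_{k,2}$ is not divisible by $t$. As $\C[t^{\pm1},a]=\C[t^{\pm1},v]$, it suffices to show that $\Phi_k(t^2,v)$ is irreducible in $\C[t,v]$.

Suppose that $T$ is a proper irreducible factor, scaled so that $T(0,0)=1$. Since $\Phi_k$ is irreducible, $T$ is not even in $t$. So $T(t,v)$ and $T(-t,v)$ are coprime factors. Their product is even in $t$, and hence is all of $\Phi_k(t^2,v)$. Thus $\Phi_k(0,v)=T(0,v)^2$. Moreover $T(0,v)\in\Q[v]$, since it is the power series square root, with constant term $1$, of a rational polynomial.

When $s=0$, the degree in $v$ of $p_j$ is $2^{j-1}-1$ for $j\geq1$, so that of $L_k=1+3v(p_k-p_{k-1})$ is $2^{k-1}$. For odd $k\geq3$, and also for $k=0$, it follows that $\Phi_k(0,v)$ has odd degree and is not a square. For even $k\geq2$, Lemma \ref{modc} gives $\Phi_k(0,-1/3)=2$, which is not a square in $\Q$. Each case is a contradiction.
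\end{proof}

\section{On odd prime power degrees}\label{degrees}

\begin{proof}[Proof of Theorem \ref{higher}]
Let $d$ be a power of the odd prime $q$. By Theorem \ref{main} we may assume $d\geq5$. A polynomial of degree $d$ with a marked critical point that is not fixed is conjugate to
\[
 g(w)=sw^d+q\sum_{i=2}^{d-1}v_iw^i+1,\qquad s\neq0,
\]
with $0$ marked. This family maps to the moduli space by a morphism, so it suffices to prove that the corresponding set $X_k$ of parameters is irreducible. Keep the definitions $p_j=g^j(0)$, $c=p_2=s+q\sum v_i+1$ and $Q(x,y)=(g(x)-g(y))/(x-y)$. The case $k=0$ is an open subset of the hyperplane $c=0$. For $k\geq1$ put
\[
 R(x,y,z)=\frac{Q(x,z)-Q(x,y)}{z-y},\qquad L_k=1+(p_k-p_{k-1})R(p_{k-1},p_k,p_{k+1}).
\]
Lemma \ref{factor} holds with the same proof.

Modulo $c^2$ the sequence $p_1,p_2,\dots$ again alternates between $1$ and $c$. Hence $Q(p_{k-1},p_k)\equiv Q(0,1)\equiv-1\pmod c$, while
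\[
 Q(p_{k-1},p_{k+1})\equiv
 \begin{cases}
 g'(1)\pmod c, & k\text{ even},\\
 g'(c)\equiv2qv_2c\pmod{c^2}, & k\geq3\text{ odd},\\
 Q(0,c)\equiv qv_2c\pmod{c^2}, & k=1.
 \end{cases}
\]
By Lemma \ref{factor}, $c$ divides $L_k$ for odd $k$, so $\Phi_k$ can be defined as before. In the three cases, $\Phi_k|_{c=0}$ equals
\[
 d+q\sum_{i=2}^{d-1}(d-i)v_i,\qquad -2qv_2,\qquad -qv_2,
\]
respectively. Each has degree one and is not divisible by $q^2$.

We have $R=sH_{d-2}+q\sum v_iH_{i-2}$, where $H_j$ is the sum of all monomials of degree $j$ in $x,y,z$. So $L_k\equiv1$ modulo $(q,s)$, and $L_k$ is monic of degree $\deg p_k+(d-2)\deg p_{k+1}+1$. Since also $g(x)-g(y)\equiv s(x-y)^d\pmod q$, the proof of Lemma \ref{mod3} shows, for all $k\geq1$, that $\Phi_k$ is monic of degree $N>\deg p_{k+1}$ and that $\Phi_k\equiv c^N\pmod q$. By Lemma \ref{criterion}, $\Phi_k$ is irreducible over $\C$. As in Section \ref{proof}, $X_k=\{\Phi_k=0,\ D_k\neq0\}$, and this set is non-empty by comparison of degrees.
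\end{proof}

\begin{thebibliography}{9}

\bibitem{AK} M. Arfeux and J. Kiwi, \emph{Irreducibility of periodic curves in cubic polynomial moduli space}, arXiv:2012.14945.

\bibitem{BH} B. Branner and J. H. Hubbard, \emph{The iteration of cubic polynomials. Part I: The global topology of parameter space}, Acta Math. \textbf{160} (1988), 143--206.

\bibitem{BEK} X. Buff, A. L. Epstein and S. Koch, \emph{Rational maps with a preperiodic critical point}, arXiv:1806.11221.

\bibitem{Gok} V. Goksel, \emph{On the orbit of a post-critically finite polynomial of the form $x^d+c$}, Funct. Approx. Comment. Math. \textbf{62} (2020), 95--104.

\bibitem{Mil} J. Milnor, \emph{Cubic polynomial maps with periodic critical orbit, Part I}, in: Complex Dynamics: Families and Friends, A K Peters, 2009, 333--411.

\bibitem{Pat} N. Patra, \emph{Irreducibility of eventually $2$-periodic curves in the moduli space of cubic polynomials}, Ann. Sc. Norm. Super. Pisa Cl. Sci.; arXiv:2305.19944. Our description and section numbers follow the arXiv version.

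\bibitem{Pat2} N. Patra, \emph{On irreducibility of prefixed algebraic sets in moduli spaces of prime degree polynomials}, arXiv:2305.04778.

\end{thebibliography}

\end{document}
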